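\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{D}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\s}{\mathbb S}
\newcommand{\HH}{\mathbb H}
\newcommand{\Y}{\mathbf Y}
\newcommand{\eps}{\varepsilon}
\newcommand{\CAT}{\mathrm{CAT}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Yamabe minimizers and upper curvature bounds]{Non-existence of Yamabe minimizers\\ under an upper curvature bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a conformally flat manifold of dimension $n\geq3$ which develops into the ideal boundary of a $\CAT(-1)$ space has the Yamabe constant of the round sphere. This constant is attained only if the manifold is conformal to the round sphere minus a set of zero capacity. As a consequence, the round sphere is the only $\CAT(1)$ spherical cone-manifold with a Yamabe minimizer, whatever the topology and the singular strata. The global curvature bound cannot be replaced by a condition of large cone angles: there are spherical cone metrics on $\s^n$, with all cone angles at least $4\pi$, for which a minimizer exists.
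\end{abstract}

\maketitle

\section*{Introduction}

The \emph{Yamabe constant} of a connected Riemannian manifold $(\Omega,g)$ of dimension $n\geq 3$ is the conformal invariant
$$
Y(\Omega,[g])=\inf_{0\neq u\in C_c^\infty(\Omega)}
\frac{\displaystyle\int_\Omega\Big(\tfrac{4(n-1)}{n-2}|du|^2+R_gu^2\Big)d\mu_g}{\|u\|_{2n/(n-2)}^2}.
$$
It never exceeds the Yamabe constant $\Y_n$ of the round sphere. On a closed manifold the infimum is always attained, by the work of Yamabe, Trudinger, Aubin and Schoen (see \cite{LP87}), and a minimizer defines a conformal metric of constant scalar curvature.

The Yamabe problem on a singular space $X$ is the same minimization problem on its regular set $\Omega$. For compact stratified spaces, Akutagawa, Carron and Mazzeo \cite{ACM14} obtained a minimizer whenever the Yamabe constant lies strictly below the \emph{local} Yamabe constant. More recent existence results, for isolated conical points, are in \cite{FM24} and \cite{FMM25}. If the two constants agree there may be no minimizer, as Viaclovsky \cite{V10} showed for certain four-dimensional orbifolds.

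For singularities of codimension two, Akutagawa and Mondello \cite{AM19} studied the standard edge-cone sphere $\s^n_a=(\s^n,h_a)$. It has curvature one away from a great $\s^{n-2}$, and cone angle $2\pi a$ along it. Its Yamabe constant is $\min(1,a)^{2/n}\Y_n$, by Mondello \cite{M17}. The main theorem of \cite{AM19} says that this constant is not attained when $a\geq2$, and the same is conjectured there for $1<a<2$. The proof averages a minimizer over the deck group of the double branched covering $\s^n_a\to\s^n_{a/2}$. It therefore needs a symmetry, and it needs the Yamabe constants to be known in advance.

We show that non-existence follows from an upper curvature bound alone. For $a\geq1$, the space $\s^n_a$ is the ideal boundary of hyperbolic $(n+1)$-space with a cone angle $2\pi a$ along a subspace of codimension two, and that space is $\CAT(-1)$. In general, we call $(\Omega,[g])$ \emph{developable} if it has a map to the ideal boundary of some complete $\CAT(-1)$ space which is locally the boundary value of an isometric embedding of a hyperbolic half-space (Definition \ref{def:dev}). This map need not be injective or surjective. By a \emph{spherical space} we mean the metric completion of a connected Riemannian manifold $(\Omega,g)$ of constant curvature one. Spherical cone-manifolds are the main examples.

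\begin{mainthm}
Let $(\Omega,[g])$ be connected, developable and of dimension $n\geq3$. Then $Y(\Omega,[g])=\Y_n$. A Yamabe minimizer exists if and only if $\Omega$ is conformally diffeomorphic to $\s^n\setminus K$, where $K$ is a compact, possibly empty, set of zero capacity. In particular:
\begin{itemize}
\item[(i)] a compact stratified space with developable regular set has no Yamabe minimizer if one of its cone angles differs from $2\pi$;
\item[(ii)] a spherical space which is $\CAT(1)$ has Yamabe constant $\Y_n$, and it has no Yamabe minimizer unless it is isometric to the round sphere.
\end{itemize}
\end{mainthm}

The simplest case of (ii) is $\s^n_a$ with $a>1$, which contains the theorem and the conjecture of \cite{AM19}. In general no symmetry is present, and the singular set may have strata of every codimension at least two. For instance, every closed PL manifold of dimension $n\geq3$ carries a spherical cone metric to which (ii) applies. Developability is also preserved by branched coverings and conformal connected sums. Hence the theorem covers spheres with any number of disjoint edges, whose conformal classes need not contain a spherical metric (Remark \ref{rem:ex}). In Theorem \ref{thm:multi} we use it to settle the minimization problem on the standard spheres with several orthogonal edges: a minimizer exists exactly when no cone angle exceeds $2\pi$.

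One would like to have a purely local hypothesis, and to conclude that a spherical cone metric on $\s^n$ never has a minimizer when all its cone angles exceed $2\pi$. We prove in Theorem \ref{thm:exist} that this is false in every dimension $n\geq3$, even when all the angles are at least $4\pi$. On $\s^3$ there is a counterexample which is everywhere locally isometric to the round sphere or to some $\s^3_a$ with $a\geq2$. So $\CAT(1)$ cannot be weakened to locally $\CAT(1)$ in (ii), even on a sphere. For $n\geq6$, local conformal flatness is necessary for the equality $Y=\Y_n$, by \cite{Au76}. We do not claim that developability is necessary.

The scheme of our proof comes from OpenAI's proof of the sharp filling inequality in $\CAT(0)$ spaces \cite{OA26}. There, the chords of an extremal cycle are weighted by a minimizer of a critical Sobolev quotient. Their mean square is bounded from above through a transform of their distribution, and from below by the $\CAT(0)$ variance inequality. Section 2 is a version of that upper bound for supersolutions of the conformal Laplacian. Differential inequalities along a family of test functions of this kind go back to Bakry and Ledoux \cite{BaL96}. What we add is a conformally invariant lower bound, obtained at infinity from Busemann functions, and the analysis of equality, on which non-existence depends. Barycenters and circumcenters defined by Busemann functions are familiar from \cite{BCG95} and \cite{Bi17}. When the $\CAT(-1)$ space is $\HH^{n+1}$, the equality $Y=\Y_n$ is due to Schoen and Yau \cite{SY88}. No result of \cite{OA26} is used below.

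Section 1 contains the definitions and the examples of developable manifolds. Sections 2 and 3 give the upper and the lower bound, and Section 4 combines them to prove the Main Theorem. Section 5 treats singular spheres with several edges, including the counterexamples. Section 6 gives the corresponding statement for the Sobolev inequality on singular flat spaces.

\section{Preliminaries}

Throughout, $n\geq3$, $\omega_n$ is the volume of the unit sphere $(\s^n,g_{\s})$, and
$$
\beta=\frac{n-2}{2},\qquad 2^*=\frac{2n}{n-2},\qquad \alpha_n=\frac{4(n-1)}{n-2},\qquad c=\frac{n(n-1)}{\alpha_n}=\frac{n(n-2)}4 .
$$
Thus $\Y_n=n(n-1)\omega_n^{2/n}$.

\subsection*{The Yamabe problem on the regular set}
Let $(\Omega,g)$ be a connected Riemannian $n$-manifold without boundary, possibly incomplete. We write
$$
L_g=-\alpha_n\Delta_g+R_g,\qquad E_g(u)=\int_\Omega(\alpha_n|du|^2+R_gu^2)\,d\mu_g,\qquad Q_g(u)=\frac{E_g(u)}{\|u\|_{2^*}^2}.
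$$
Suppose that $Y(\Omega,[g])>0$. The completion $\mathcal H$ of $C_c^\infty(\Omega)$ for the norm $E_g^{1/2}$ is then a Hilbert space contained in $L^{2^*}\cap W^{1,2}_{loc}$. A \emph{Yamabe minimizer} is a positive $u\in\mathcal H$ with $Q_g(u)=Y(\Omega,[g])$. It solves the Yamabe equation, and it is smooth by Trudinger's regularity theorem. Positivity is no restriction, since one can replace $u$ by $|u|$ and apply the strong maximum principle. The existence of a minimizer depends only on $[g]$.

A compact stratified space $X$ is always assumed, as in \cite{AM19}, to carry an iterated edge metric with $R_g\in L^q$ for some $q>n/2$. We also assume that its regular set $\Omega$ is connected. In this case $C^\infty_c(\Omega)$ is dense in $W^{1,2}(X)$, and $E_g$ is continuous on $W^{1,2}(X)$, see \cite{ACM14}. So a minimizer in $W^{1,2}(X)$, which is what statement (i) refers to, is a minimizer in the sense above. If $R_g$ is a positive constant, then $\mathcal H=W^{1,2}(X)$.

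\begin{lemma}\label{lem:norm}
Suppose that $Y(\Omega,[g])>0$ and that a Yamabe minimizer exists. Then, after replacing $g$ by a conformal metric, the following hold.
\begin{itemize}
\item[(a)] $R_g=n(n-1)$, the volume $V$ is at most $\omega_n$, and $Y(\Omega,[g])=n(n-1)V^{2/n}$.
\item[(b)] There are compactly supported Lipschitz functions $0\leq\chi_k\leq1$ such that $\chi_k\to1$ almost everywhere and $\|d\chi_k\|_2\to0$.
\item[(c)] With $\mu=\mu_g/V$, every $f\in W^{1,2}_0(\Omega)$ satisfies
\begin{equation}\label{Sob}
c\Big(\int|f|^{2^*}d\mu\Big)^{\frac{n-2}n}\leq\int(|df|^2+cf^2)\,d\mu .
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
Scale the minimizer $u$ so that $\tilde g=u^{4/(n-2)}g$ has scalar curvature $n(n-1)$. Its volume $V=\|u\|_{2^*}^{2^*}$ is finite. Let $u_k\in C_c^\infty(\Omega)$ tend to $u$ in $\mathcal H$. Since $E_{\tilde g}(f)=E_g(uf)$ for $f\in C_c^\infty(\Omega)$, the sequence $u_k/u$ is Cauchy in $W^{1,2}(\Omega,\tilde g)$, and its limit is $1$. Truncating a subsequence gives (b). It also follows that $E_g(u)=n(n-1)V$, and this gives (a) because $Y\leq\Y_n$. Finally, (c) is the inequality $Q_{\tilde g}\geq Y$.
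\end{proof}

We call such a metric a \emph{normalized Yamabe metric}. We also need the Dirichlet form of Aubin's existence theorem \cite{Au76}.

\begin{lemma}\label{lem:dir}
Let $D\Subset\Omega$ be a connected open set such that $E_g$ is coercive on $W_0^{1,2}(D)$ and $Y(D,[g])<\Y_n$. Then $Y(D,[g])>0$, and $D$ has a Yamabe minimizer.
\end{lemma}

\begin{proof}
Coercivity gives $Y:=Y(D,[g])>0$. Let $u_j\rightharpoonup u$ be a minimizing sequence with $\|u_j\|_{2^*}=1$, and put $t=\|u\|_{2^*}^{2^*}$. We have $E_g(u_j)=E_g(u)+E_g(u_j-u)+o(1)$. Aubin's almost sharp Sobolev inequality, Rellich's theorem and the Brezis--Lieb lemma \cite{BrL83} then give $Y\geq Yt^{2/2^*}+\Y_n(1-t)^{2/2^*}$. Hence $t=1$.
\end{proof}

\subsection*{Developing maps}
We refer to \cite{BH99} for $\CAT(\kappa)$ spaces. We use the hyperboloid model
$$
\HH^{n+1}=\{Z\in\R^{n+2}:\ip ZZ=1,\ Z_0>0\},\qquad \ip Z{Z'}=Z_0Z'_0-\sum_{i=1}^{n+1}Z_iZ_i',
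$$
in which $\cosh d(Z,Z')=\ip Z{Z'}$. The ideal point $z\in\s^n$ corresponds to the null ray through $(1,z)$. For an open round ball $B\subset\s^n$, let $H_B\subset\HH^{n+1}$ be the open half-space spanned by $B$. An isometric embedding $\iota$ of $H_B$ in a $\CAT(-1)$ space $N$ sends asymptotic rays to asymptotic rays, so it induces a map $\partial\iota:B\to\partial N$.

\begin{D}\label{def:dev}
We say that $(\Omega,[g])$ is \emph{developable} if there are a complete $\CAT(-1)$ space $N$ and a map $\xi:\Omega\to\partial N$ with the following property. Every point has a neighbourhood $O$, with a conformal diffeomorphism $\phi:O\to B$ onto a round ball and an isometric embedding $\iota:H_B\to N$, such that $\xi=\partial\iota\circ\phi$ on $O$. We call $(O,\phi,\iota)$ a \emph{chart}.
\end{D}

\begin{lemma}\label{lem:ex}
The manifold $(\Omega,[g])$ is developable in each of the following cases.
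\begin{itemize}
\item[(a)] It has a local conformal diffeomorphism to a developable manifold. This includes open subsets and coverings.
\item[(b)] The metric $g$ has constant curvature one, and its completion $X$ is $\CAT(1)$.
\item[(c)] The metric $g$ is flat, and its completion $X$ is $\CAT(0)$.
\item[(d)] It is a conformal connected sum of two developable manifolds, formed along round balls which are relatively compact in charts.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Compose the two maps and shrink the charts.

(b) Let $N$ be the hyperbolic cone over $X$, with distance
$$
\cosh d\big((t,x),(t',x')\big)=\cosh t\cosh t'-\sinh t\sinh t'\cos\min\{\pi,d(x,x')\}.
$$
It is complete, and it is $\CAT(-1)$ by Berestovskii's theorem \cite[II.3.14]{BH99}. Let $\xi(x)$ be the endpoint of the ray $t\mapsto(t,x)$. A small ball $O\subset\Omega$ is isometric to a ball $B\subset\s^n$ of radius less than $\pi/2$. The cone over $O$ is then isometric to the cone over $B$ in $\HH^{n+1}$, and the latter contains $H_B$.

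(c) The warped product $N=\R\times_{e^t}X$ is complete and $\CAT(-1)$, by \cite{AB04}. The part of $N$ above a small Euclidean ball $O\subset\Omega$ is isometric to the vertical cylinder over $O$ in the upper half-space model. This cylinder contains the half-space spanned by $O$.

(d) Let $\iota_i:H_{B_i}\to N_i$, $i=1,2$, be the two charts. After M\"obius transformations, the removed balls are the upper hemisphere in $B_1$ and the lower hemisphere in $B_2$, and the gluing map is the identity of the equator. Let $\Pi\subset H_{B_1}\cap H_{B_2}$ be the hyperplane spanned by the equator. Gluing $N_1$ to $N_2$ along $\iota_1(\Pi)\cong\iota_2(\Pi)$ gives a complete $\CAT(-1)$ space $N$ which contains both isometrically \cite[II.11.1]{BH99}. Away from the equator we keep the old charts. For a ball $B\subset B_1\cap B_2$ centered on the equator, define $\iota$ on $H_B$ to be $\iota_1$ below $\Pi$ and $\iota_2$ above $\Pi$. This is an isometric embedding, since for $Z,Z'$ on opposite sides of $\Pi$
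\[
d(\iota Z,\iota Z')=\inf_{P\in\Pi}\big(d(Z,P)+d(P,Z')\big)=d(Z,Z').\qedhere
\]
\end{proof}

\section{A moment estimate for Yamabe metrics}

In this section $g$ is a normalized Yamabe metric on $\Omega$, and $\mu=\mu_g/V$. Developability is not assumed. Let $\mathcal A_0$ be the set of positive locally Lipschitz functions $W$ such that
\begin{equation}\label{super0}
(-\Delta_g+c)\,W^{-\beta}\geq0\quad\text{weakly on }\Omega .
\end{equation}
Let $\mathcal A$ be the set of functions $W:\Omega\to[0,\infty)$ which are pointwise limits of sequences in $\mathcal A_0$. Both sets are invariant under multiplication by positive constants. For $z\geq0$ put
$$
e(z)=\beta\int_0^1s^{\beta-1}(1+sz)^{-n}\,ds .
$$
This function is positive, decreasing and convex, with $e(0)=1$ and $e'(0)=-2\beta$.

\begin{lemma}\label{lem:energy}
If $W\in\mathcal A$, then $f=(1+W)^{-\beta}$ belongs to $W_0^{1,2}(\Omega)$, and
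$$
\int(|df|^2+cf^2)\,d\mu\leq c\int e(W)\,d\mu .
$$
\end{lemma}

\begin{proof}
Let $\Psi(z)=\beta\int_0^zs^{\beta+1}(1+s)^{-n}ds$, and recall that $n=2\beta+2$. For $z>0$ we have
\begin{equation}\label{Psi}
(1+z)^{-2\beta}+z^{-\beta}\Psi(z)=e(z),\qquad \Psi(z)\leq\Big(\frac z{1+z}\Big)^{\beta+1}.
\end{equation}
Indeed, after multiplication by $z^\beta$, both sides of the identity vanish at $0$ and have derivative $\beta z^{\beta-1}(1+z)^{-n}$. The inequality holds because $s/(1+s)$ is increasing and $\beta\int_0^\infty(1+s)^{-\beta-1}ds=1$.

Suppose first that $W\in\mathcal A_0$, and put $G=W^{-\beta}$. By the chain rule and \eqref{Psi},
$$
g\big(dG,d(\Psi(W))\big)=-|df|^2,\qquad \Psi(W)\,|dG|\leq|df|,\qquad G\,\Psi(W)=e(W)-f^2 .
$$
Testing \eqref{super0} with $\chi_k^2\Psi(W)$ therefore gives
$$
\int\chi_k^2|df|^2d\mu\leq2\,\|\chi_k\,df\|_{L^2(\mu)}\|d\chi_k\|_{L^2(\mu)}+c\int\big(e(W)-f^2\big)d\mu .
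$$
The last integral is at most $1$, so $\|\chi_k\,df\|_{L^2(\mu)}$ is bounded. Fatou's lemma now gives the stated inequality. Since $f$ is bounded, $\chi_kf\to f$ in $W^{1,2}$, and so $f\in W_0^{1,2}(\Omega)$.

In general, let $W_j\in\mathcal A_0$ converge pointwise to $W$. The functions $(1+W_j)^{-\beta}$ are bounded in $W^{1,2}_0(\Omega)$ and converge to $f$ in $L^2$. We conclude by weak lower semicontinuity on the left and dominated convergence on the right.
\end{proof}

\begin{prop}\label{prop:moment}
Let $W\in\mathcal A$, and put
$$
m=\int W\,d\mu,\qquad J(\tau)=\int(1+\tau W)^{-n}d\mu\quad(\tau>0).
$$
Then $m<\infty$ and $J(\tau)\leq(1+2m\tau)^{-n/2}$. If moreover $m>0$ and
$$\liminf_{\tau\to\infty}\tau^{n/2}J(\tau)\geq(2m)^{-n/2},$$
then $f=(1+W)^{-\beta}$ gives equality in \eqref{Sob}.
\end{prop}

\begin{proof}
Define
$$
I(\tau)=\int e(\tau W)\,d\mu=\beta\tau^{-\beta}\int_0^\tau s^{\beta-1}J(s)\,ds .
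$$
This is a positive $C^1$ function on $(0,\infty)$, and $\tau I'=\beta(J-I)$. Apply \eqref{Sob} and Lemma \ref{lem:energy} to $(1+\tau W)^{-\beta}$. Since $2^*\beta=n$, we get
\begin{equation}\label{JI}
J^{\frac{\beta}{\beta+1}}\leq I .
\end{equation}
Consequently the function $\Theta(\tau)=\big(I(\tau)^{-1/\beta}-1\big)/\tau$ satisfies
$$
\tau^2\Theta'=1-J\,I^{-\frac{\beta+1}{\beta}}\geq0 .
$$
As $\tau\downarrow0$ we have $I(\tau)\to1$. By the convexity of $e$ and monotone convergence, we also have $(1-I(\tau))/\tau\to2\beta m\in[0,\infty]$. Hence $\Theta(0^+)=2m$. Using \eqref{JI} once more,
$$
2m\leq\Theta(\tau)\leq\frac{J(\tau)^{-2/n}-1}{\tau}.
$$
This proves the first two assertions. Under the additional hypothesis, the upper limit of the right-hand side as $\tau\to\infty$ is at most $2m$. The nondecreasing function $\Theta$ is then constant, so \eqref{JI} is an equality. For $\tau=1$ this forces equality in \eqref{Sob}.
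\end{proof}

\section{Busemann functions on a developable manifold}

In this section $\xi:\Omega\to\partial N$ is as in Definition \ref{def:dev}, and $g$ is any metric in the conformal class.

Call a function $h$ on $N$ \emph{hyperbolically convex} if, for every unit speed geodesic $\gamma:[0,l]\to N$ and every $t\in[0,l]$,
\begin{equation}\label{conv}
h(\gamma(t))\sinh l\leq h(\gamma(0))\sinh(l-t)+h(\gamma(l))\sinh t .
\end{equation}
The $\CAT(-1)$ comparison says that $\cosh d(p,\cdot)$ has this property for every $p\in N$.

We use the following standard facts, see \cite[II.8]{BH99} and \cite{Bo95}. Every point of $N$ is joined to every $\zeta\in\partial N$ by a ray. Two rays $\gamma,\gamma'$ to $\zeta$ satisfy $d(\gamma(t),\gamma'(t+t_0))\to0$ for some $t_0$. The Busemann function $b=\lim_{t\to\infty}(d(\cdot,\gamma(t))-t)$ depends only on $\zeta$, up to an additive constant. It is $1$-Lipschitz, and it decreases with unit speed along every ray to $\zeta$. Finally,
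$$e^b=\lim_{t\to\infty}2e^{-t}\cosh d(\cdot,\gamma(t))$$
is hyperbolically convex.

\subsection*{Normalization and squared chords}
In a chart $(O,\phi,\iota)$, write $g=\lambda^2\phi^*g_\s$ with $\lambda>0$, and set $\ell(x)=\lambda(x)(1,\phi(x))$. For $Z\in H_B$ and $x\in O$, the ray from $Z$ to $\phi(x)$ lies in $H_B$ and is given by
\begin{equation}\label{ray}
\sigma(t)=e^{-t}Z+\frac{\sinh t}{\ip Z{\ell(x)}}\,\ell(x).
\end{equation}
Thus $\log\ip\cdot{\ell(x)}$ is a Busemann function of $\phi(x)$ in $\HH^{n+1}$. We define $w(x,\cdot):N\to(0,\infty)$ to be the exponential of the Busemann function of $\xi(x)$, normalized by
$$
w(x,\iota Z)=\ip Z{\ell(x)}\qquad\text{for all }Z\in H_B .
$$
The \emph{squared chord} between $x,y\in\Omega$ is
$$
q(x,y)=4\inf_{p\in N}w(x,p)\,w(y,p).
$$
We write $w_p=w(\cdot,p)$ and $q_x=q(x,\cdot)$.

\begin{lemma}\label{lem:chord}
\begin{itemize}
\item[(a)] For every ray $\gamma$ to $\xi(x)$, the quantity $4w(x,\gamma(t))w(y,\gamma(t))$ is nonincreasing in $t$ and tends to $q(x,y)$.
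\item[(b)] If $x,y$ lie in one chart, then $q(x,y)=\lambda(x)\lambda(y)|\phi(x)-\phi(y)|^2$. In particular $q(x,y)/d_g(x,y)^2\to1$ as $y\to x$.
\item[(c)] The functions $w$ and $q$ do not depend on the choice of charts.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The product is nonincreasing because $w(x,\gamma(t))=e^{-t}w(x,\gamma(0))$ and $\log w(y,\cdot)$ is $1$-Lipschitz. Its logarithm is $2$-Lipschitz on $N$, so its limit is the same along all rays to $\xi(x)$. Such a ray starts from every point of $N$, so this limit is the infimum.

(b) Normalize $w(x,\cdot)$ and $w(y,\cdot)$ in the given chart, and apply (a) to the image of the ray \eqref{ray}. The limit is $2\ip{\ell(x)}{\ell(y)}$, which is the stated expression.

(c) Two charts give normalizations related by $w'(x,\cdot)=k(x)w(x,\cdot)$ on their overlap, with $k>0$. Then $q'(x,y)=k(x)k(y)q(x,y)$. Apply (b) to each chart. Fixing $y$ shows that $k$ is continuous, and letting $y\to x$ gives $k(x)^2=1$.
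\end{proof}

\subsection*{Supersolutions}
We next show that the conformal metrics $w_p^{-2}g$ have scalar curvature at least $n(n-1)$ in the weak sense.

\begin{prop}\label{prop:super}
Let $p\in N$. In every chart there is a compact set $\mathcal P$ of vectors $P\in\R^{n+2}$, with $P_0>0$ and $\ip PP\geq1$, such that
\begin{equation}\label{max}
w_p(x)=\max_{P\in\mathcal P}\ip P{\ell(x)} .
\end{equation}
The function $w_p$ is locally Lipschitz, and
\begin{equation}\label{super}
L_g\,w_p^{-\beta}\geq n(n-1)\,w_p^{-\beta-2}\quad\text{weakly on }\Omega .
\end{equation}
Moreover, every compactly supported Lipschitz function $f$ satisfies
\begin{equation}\label{Hardy}
E_g(f)\geq n(n-1)\int_\Omega w_p^{-2}f^2\,d\mu_g .
\end{equation}
\end{prop}

\begin{proof}
On the open convex cone $\mathcal C=\{sZ:s>0,\ Z\in H_B\}$, define $h(sZ)=s\cosh d(p,\iota Z)$. The geodesic between two points $Z,Z'$ at distance $l$ is
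$$t\mapsto\frac{\sinh(l-t)\,Z+\sinh t\,Z'}{\sinh l}.$$
So \eqref{conv} says that the homogeneous function $h$ is convex. Let
$$
\mathcal P=\{P:\ P_0>0,\ \ip PP\geq1,\ \ip P\cdot\leq h\text{ on }\mathcal C\}.
$$
This set is closed. It is bounded because $\ip PZ\leq h(Z)$ for a fixed $Z\in H_B$.

Let $Z\in H_B$ and $r=d(p,\iota Z)$. By convexity and homogeneity there is a vector $P$ such that $\ip P\cdot\leq h$ on $\mathcal C$, with equality at $Z$. Write $P=\cosh r\,Z+T$ with $\ip TZ=0$. For a unit tangent vector $v$ at $Z$ and small $s>0$, the triangle inequality gives
$$
\cosh r\cosh s+\ip Tv\sinh s=\ip P{\cosh s\,Z+\sinh s\,v}\leq\cosh(r+s).
$$
Hence $\ip Tv\leq\sinh r$ for all such $v$, and so $\ip PP\geq\cosh^2r-\sinh^2r=1$. Also $P_0>0$, since $\ip PZ>0$. Thus $P\in\mathcal P$, and $h=\max_{\mathcal P}\ip P\cdot$ on $\mathcal C$.

With $\sigma$ as in \eqref{ray}, the vectors $Z_t=2e^{-t}\ip Z{\ell(x)}\sigma(t)\in\mathcal C$ tend to $\ell(x)$. By the definition of $w$, we have $h(Z_t)\to w(x,p)$. This proves \eqref{max}, and hence the local Lipschitz bound.

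For $P\in\mathcal P$, the metric $\ip P\ell^{-2}g$ has constant sectional curvature $\ip PP$. Therefore $\psi_P=\ip P\ell^{-\beta}$ satisfies
\begin{equation}\label{bubble}
L_g\psi_P=n(n-1)\ip PP\,\psi_P^{2^*-1}\geq n(n-1)\,w_p^{-\beta-2}.
\end{equation}
So all the $\psi_P$ are supersolutions of one linear equation. The minimum of finitely many of them is a weak supersolution, and $w_p^{-\beta}$ is a locally uniform limit of such minima. This proves \eqref{super}. Finally, put $\psi=w_p^{-\beta}$ and test \eqref{super} with $f^2/\psi$. Since $g(d\psi,d(f^2/\psi))\leq|df|^2$, we obtain \eqref{Hardy}.
\end{proof}

\subsection*{The barycenter}

\begin{lemma}\label{lem:bary}
Let $\mu$ be a Borel probability measure on $\Omega$. Suppose that $\Phi(p)=\int w_p\,d\mu$ is finite for all $p\in N$ and that $\inf\Phi>0$. Then there is a point $o\in N$ such that
$$
\int q_x\,d\mu\geq2\,\Phi(o)\,w_o(x)\qquad\text{for all }x\in\Omega .
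$$
\end{lemma}

\begin{proof}
The function $\Phi$ is hyperbolically convex, and $\log\Phi$ is $1$-Lipschitz. Applying \eqref{conv} at the midpoint of $[p,p']$ gives
$$
2\cosh\big(d(p,p')/2\big)\inf\Phi\leq\Phi(p)+\Phi(p').
$$
So minimizing sequences are Cauchy, and $\Phi$ has a minimum point $o$. Let $\gamma$ be the ray from $o$ to $\xi(x)$. For $0<t<l$, minimality and \eqref{conv} give
$$
\Phi(o)\big(\sinh l-\sinh(l-t)\big)\leq\Phi(\gamma(l))\sinh t .
$$
Dividing by $t$ and letting $t\to0$, we get $\Phi(\gamma(l))\geq\Phi(o)\cosh l$. By Lemma \ref{lem:chord}(a) and dominated convergence,
\[
\int q_x\,d\mu=\lim_{l\to\infty}4e^{-l}w_o(x)\,\Phi(\gamma(l))\geq2\,\Phi(o)\,w_o(x).\qedhere
\]
\end{proof}

\section{Rigidity and non-existence}

We first show that a minimizer forces equality in both estimates. The value of the Yamabe constant will then follow by applying this to relatively compact domains.

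\begin{theorem}\label{thm:rigid}
Let $(\Omega,[g])$ be connected and developable. Suppose that $Y(\Omega,[g])>0$ and that a Yamabe minimizer exists. Then $Y(\Omega,[g])=\Y_n$. Moreover $\Omega$, with the normalized Yamabe metric, is isometric to $\s^n\setminus K$ for a compact set $K$ of zero capacity.
\end{theorem}

\begin{proof}
Let $g$ be the normalized Yamabe metric, let $\mu=\mu_g/V$, and define $w$, $q$ and $\Phi$ with respect to $g$ and $\mu$.

\emph{Step 1: the volume.} By Proposition \ref{prop:super}, $w_p\in\mathcal A_0$ for all $p$. So $\Phi$ is finite, by Proposition \ref{prop:moment}. Taking $f=\chi_k$ in \eqref{Hardy} and using Fatou's lemma, we get $\int w_p^{-2}d\mu\leq1$. Jensen's inequality then gives
\begin{equation}\label{Jensen}
\Phi(p)\geq1,\qquad\text{with equality only if }w_p\equiv1 .
\end{equation}
Let $o$ be the point given by Lemma \ref{lem:bary}.

Fix $x\in\Omega$. By Lemma \ref{lem:chord}(a), $q_x\in\mathcal A$. Let $m_x$ and $J_x$ be the quantities of Proposition \ref{prop:moment} for $W=q_x$. Rescale normal coordinates at $x$ by $\sqrt\tau$. Lemma \ref{lem:chord}(b) and Fatou's lemma show that any neighbourhood of $x$ contributes at least
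$$
\frac1V\int_{\R^n}(1+|z|^2)^{-n}dz=\frac{\omega_n}{2^nV}
$$
to the lower limit of $\tau^{n/2}J_x(\tau)$. Together with Proposition \ref{prop:moment} and Lemma \ref{lem:bary}, this gives
\begin{equation}\label{chain}
\frac{\omega_n}{2^nV}\leq\liminf_{\tau\to\infty}\tau^{n/2}J_x(\tau)\leq(2m_x)^{-n/2}\leq\big(4\,\Phi(o)\,w_o(x)\big)^{-n/2}.
\end{equation}
Hence $\Phi(o)w_o(x)\leq(V/\omega_n)^{2/n}$ for every $x$. Integrating in $x$, we find
$$
1\leq\Phi(o)^2\leq(V/\omega_n)^{2/n}\leq1 .
$$
So $V=\omega_n$, that is, $Y(\Omega,[g])=\Y_n$. By \eqref{Jensen}, $w_o\equiv1$. All the terms of \eqref{chain} are therefore equal to $2^{-n}$, for every $x$.

\emph{Step 2: the curvature.} Take a chart, a point $x\in O$, and a vector $P$ which attains the maximum in \eqref{max} at $x$, for $p=o$. Then $\psi_P\geq1$ on $O$, and $\psi_P(x)=1$. By \eqref{bubble},
$$
-\alpha_n\Delta_g\psi_P=n(n-1)\big(\ip PP\psi_P^{2^*-1}-\psi_P\big)\geq0 .
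$$
The strong maximum principle gives $\psi_P\equiv1$ on $O$, and then $\ip PP=1$. Compose the chart with an isometry of $\HH^{n+1}$ taking $P$ to $(1,0)$. In the new chart $\lambda\equiv1$. Thus $\Omega$ is covered by charts in which $\phi$ is an isometry and
\begin{equation}\label{local}
q(x,y)=2-2\,\phi(x)\cdot\phi(y).
\end{equation}
These charts make $(\Omega,g)$ a real analytic Riemannian manifold.

\emph{Step 3: the global isometry.} By the equality in \eqref{chain} and Proposition \ref{prop:moment}, $(1+q_x)^{-\beta}$ is a Yamabe minimizer for each $x$. It agrees almost everywhere with a positive smooth solution of the Yamabe equation, and such a solution is real analytic. So $q_x$ agrees almost everywhere with a real analytic function $\bar q_x$ on $\Omega$.

Fix a chart as in Step 2, and points $x_0,\dots,x_n\in O$ such that the vectors $\phi(x_i)$ form a basis of $\R^{n+1}$. Define an analytic map $F:\Omega\to\R^{n+1}$ by
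$$
F\cdot\phi(x_i)=1-\tfrac12\,\bar q_{x_i},\qquad i=0,\dots,n .
$$
By \eqref{local}, $F=\phi$ on $O$. The identities $|F|^2=1$ and $dF\cdot dF=g$ hold on $O$, and so on all of $\Omega$ by analyticity. Thus $F:\Omega\to\s^n$ is a local isometry. In any chart of Step 2 it differs from $\phi$ by an orthogonal map. So $\bar q_x=|F-F(x)|^2$ near $x$, and hence on all of $\Omega$.

Suppose that $F(x')=F(x)$ with $x'\neq x$. Then disjoint neighbourhoods of $x$ and $x'$ each contribute at least $2^{-n}$ to the lower limit in \eqref{chain}. This is impossible, since that lower limit equals $2^{-n}$. So $F$ is an isometry onto an open set $\s^n\setminus K$. As $V=\omega_n$, the set $K$ has measure zero. The functions $1-\chi_k\circ F^{-1}$, extended by $1$ on $K$, are equal to $1$ near $K$ and tend to $0$ in $W^{1,2}(\s^n)$. Hence $K$ has zero capacity.
\end{proof}

\subsection*{Proof of the Main Theorem}
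Suppose that $Y(\Omega,[g])<\Y_n$. Then $Y(D,[g])<\Y_n$ for some connected open set $D\Subset\Omega$. For a fixed $p$, the functions $w_p$ and $R_g$ are bounded on $D$. So \eqref{Hardy} shows that $E_g$ is coercive on $W^{1,2}_0(D)$, and Lemma \ref{lem:dir} provides a minimizer on $D$. But $D$ is developable, so Theorem \ref{thm:rigid} gives $Y(D,[g])=\Y_n$, a contradiction. Hence $Y(\Omega,[g])=\Y_n$.

If a minimizer exists, Theorem \ref{thm:rigid} identifies $\Omega$ with $\s^n\setminus K$. Conversely, if $K$ has zero capacity, the constants belong to $W_0^{1,2}(\s^n\setminus K)$ and are minimizers.

For (i) and (ii), recall that a set $K$ of zero capacity has zero $(n-1)$-dimensional Hausdorff measure. Almost every open half great circle issuing from a point outside $K$ therefore misses $K$. So the path distance of $\s^n\setminus K$ is the restriction of the spherical distance, and its completion is $\s^n$.

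(i) Let $u\in W^{1,2}(X)$ be a minimizer, and let $x$ be a point of the codimension two stratum, with cone angle $2\pi a$. Near $x$, the metric $g$ is uniformly equivalent to a Euclidean metric. The function $u$ is bounded \cite{ACM14}, so it is a weak solution, across the edge, of a linear equation with potential in $L^q$, $q>n/2$. By the De Giorgi--Nash--Moser theory, $u$ is continuous and positive at $x$. The volume density at $x$ of the Yamabe metric is thus that of $g$, namely $a$. On the other hand, by Theorem \ref{thm:rigid} and the previous paragraph, every ball of the normalized Yamabe metric has the volume of a spherical ball of the same radius. Hence $a=1$.

(ii) By Lemma \ref{lem:ex}(b), $\Omega$ is developable, so $Y=\Y_n$. If a minimizer exists, we may regard $g$ as a conformal metric of curvature one on $\s^n\setminus K$. By Liouville's theorem, $g$ is locally of the form $\ip P{(1,\cdot)}^{-2}g_\s$ with $P\in\HH^{n+1}$. The vector $P$ is locally constant, hence constant. After a M\"obius transformation $g=g_\s$, and the completion of $(\Omega,g)$ is the round sphere. \qed

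\begin{rem}\label{rem:ex}
The following spaces have Yamabe constant $\Y_n$ and no minimizer.

(a) The spheres $\s^n_a$ with $a>1$. Indeed, $\s^n_a$ is the spherical join $\s^{n-2}*\s^1_a$, where $\s^1_a$ is the circle of length $2\pi a$. Joins of $\CAT(1)$ spaces are $\CAT(1)$, see \cite[II.3.15]{BH99}.

(b) Any closed connected PL $n$-manifold, with a suitable metric. Take the barycentric subdivision of a PL triangulation, and make each $n$-simplex a spherical simplex with edges of length $\pi/2$. The complex is flag, so the metric is $\CAT(1)$ by Gromov's criterion \cite[II.5.18]{BH99}. There are more than $2^{n+1}$ simplices of dimension $n$, so the volume exceeds $\omega_n$ and the space is not the round sphere.

(c) The conformal connected sums $\s^n_{a_1}\#\cdots\#\s^n_{a_k}$, formed along small balls in the regular sets, for any $a_j>1$. These are edge-cone metrics on $\s^n$ with $k$ disjoint edges, and Lemma \ref{lem:ex}(d) and statement (i) apply. Suppose that $k=2$ and that $a_1,a_2$ are not integers. Then the holonomy contains two nontrivial rotations of $\HH^{n+1}$ with disjoint axes, so it fixes no point. In this case the conformal class contains no metric of constant curvature one.
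\end{rem}

\section{Singular spheres with several edges}

\subsection*{Orthogonal edges}
Write $\R^{n+1}=\R^d\times\C^k$ with $d\geq0$ and $k\geq1$, and let $(r_j,\theta_j)$ be polar coordinates on the complex factors. For $\mathbf a\in(0,\infty)^k$, let $h_{\mathbf a}$ be the restriction to $\s^n$ of
$$
|dx|^2+\sum_{j=1}^k\big(dr_j^2+a_j^2r_j^2\,d\theta_j^2\big).
$$
It has curvature one where $r_1\cdots r_k\neq0$, and cone angle $2\pi a_j$ along $\{r_j=0\}$. Its completion is the join $\s^{d-1}*\s^1_{a_1}*\cdots*\s^1_{a_k}$. For $k=1$ it is the metric $h_a$.

\begin{theorem}\label{thm:multi}
Let $\vartheta=\prod_j\min(1,a_j)$. Then $Y(\s^n,[h_{\mathbf a}])=\vartheta^{2/n}\Y_n$, and a Yamabe minimizer exists if and only if $a_j\leq1$ for all $j$.
\end{theorem}

\begin{proof}
Put $b_j=\max(1,a_j)$. The metric $h_{\mathbf b}$ is $\CAT(1)$, so its Yamabe constant is $\Y_n$. Both metrics have the Sobolev space $W^{1,2}(\s^n)$. Moreover $d\mu_{h_{\mathbf a}}=\vartheta\,d\mu_{h_{\mathbf b}}$ and $|du|_{h_{\mathbf a}}\geq|du|_{h_{\mathbf b}}$. Therefore
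\begin{equation}\label{compare}
Q_{h_{\mathbf a}}(u)\geq\vartheta^{2/n}Q_{h_{\mathbf b}}(u)\geq\vartheta^{2/n}\Y_n .
\end{equation}
The first inequality is an equality when $u$ does not depend on those $\theta_j$ for which $a_j<1$. If all $a_j\leq1$, the constants give equality throughout.

Suppose that some $a_j>1$. Choose $x_0\in\s^n$ such that $r_j(x_0)\neq0$ exactly when $a_j>1$. The metric $h_{\mathbf b}$ is smooth near $x_0$, and the rotations in those $\theta_j$ with $a_j<1$ are isometries fixing $x_0$. Aubin's radial test functions concentrating at $x_0$ are invariant under these rotations, and along them $Q_{h_{\mathbf b}}\to\Y_n$. This gives the value of the Yamabe constant. By \eqref{compare}, a minimizer for $h_{\mathbf a}$ would be a minimizer for $h_{\mathbf b}$. The Main Theorem excludes this, because $h_{\mathbf b}$ has volume greater than $\omega_n$.
\end{proof}

\subsection*{Large cone angles and existence}

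\begin{theorem}\label{thm:exist}
\begin{itemize}
\item[(a)] Let $n\geq3$, and let $a>1$ not be an integer. There is a spherical cone metric on $\s^n$ which admits a Yamabe minimizer, and whose cone angles along the codimension two strata all lie in $\{2\pi a\}\cup\{4\pi,6\pi,\dots\}$.
\item[(b)] There is an edge-cone metric on $\s^3$, singular along a smooth link, which admits a Yamabe minimizer and is isometric near each point to an open subset of some $\s^3_s$, with $s=1$ or $s\geq2$.
\end{itemize}
\end{theorem}

\begin{proof}
Both examples are built on the same surfaces. Write $a=m+b$, with $m\geq1$ an integer and $0<b<1$. For $0\leq\eps<1$, put
$$
f_\eps(z)=z^b\Big(\frac{1+\eps z}{1+\eps/z}\Big)^m,\qquad k_\eps=\frac{4|f_\eps'|^2\,|dz|^2}{(1+|f_\eps|^2)^2}.
$$
The branches of $f_\eps$ differ by constants of modulus one. So $k_\eps$ is a well-defined metric of curvature one on the Riemann sphere, with finitely many conical points. Call this surface $S_\eps$. For $\eps>0$, the cone angle is $2\pi a$ at $0$ and at $\infty$. At every other point $f_\eps$ is locally meromorphic, so the angle is a positive multiple of $2\pi$. As $\eps\to0$, $k_\eps$ converges smoothly on compact subsets of $\C^*$ to $k_0$. The limit $S_0$ is the suspension $\s^2_b$ of the circle $\s^1_b$, and it has area $4\pi b$.

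(a) Let $X_\eps=S_\eps*\s^{n-3}$. This is a spherical cone metric on $\s^n$, and its cone angles are those of $S_\eps$. The complement of $\s^{n-3}$ is the product of $S_\eps$ with an open hemisphere $\s^{n-2}_+$. Its metric is $y^2k_\eps+g_{\s^{n-2}}$, where $y$ is the height function of the hemisphere. Dividing by $y^2$, we see that it is conformal to the Riemannian product
$$
M=S_\eps\times\HH^{n-2}\qquad(\HH^1=\R).
$$
On $X_0=\s^n_b$, the constant function has Yamabe quotient $b^{2/n}\Y_n<\Y_n$. By density, some function in $C_c^\infty(\C^*\times\s^{n-2}_+)$ also has quotient less than $\Y_n$. Using the same function on $X_\eps$, we can fix $\eps>0$ so that the Yamabe constant $Y$ of $X_\eps$ is less than $\Y_n$. The Sobolev inequality on $X_\eps$ gives $Y>0$.

It remains to show that $Y$ is attained, and we do this on $M$. The scalar curvature of $M$ is $-(n-1)(n-4)$, and the spectrum of $\HH^{n-2}$ starts at $(n-3)^2/4$. It follows that $E(u)\geq\frac{\alpha_n}4\|u\|_2^2$, so $E^{1/2}$ is equivalent to the norm of $W^{1,2}(M)$. By Ekeland's principle there is a minimizing sequence with $\|u_j\|_{2^*}=1$ and
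\begin{equation}\label{PS}
Lu_j-Y|u_j|^{2^*-2}u_j\to0\quad\text{in the dual of }W^{1,2}(M).
\end{equation}
Cover $M$, with bounded multiplicity, by sets $U_i=S_\eps\times B_i$, where the $B_i$ are unit balls. The Sobolev inequality on these mutually isometric sets gives
$$
1\leq\sum_i\|u_j\|_{L^{2^*}(U_i)}^{2^*}\leq C\sup_i\|u_j\|_{L^{2^*}(U_i)}^{2^*-2}.
$$
After composing with isometries of $\HH^{n-2}$ and passing to a subsequence, we may assume that $\|u_j\|_{L^{2^*}(U_1)}\geq\delta>0$ and that $u_j\rightharpoonup u$.

Suppose that $u=0$, so that $u_j\to0$ in $L^2_{loc}(M)$. Every point of $M$ has a neighbourhood which is conformal to an open subset of some $\s^n_s$ with $s\geq1$. Let $\eta$ be a cut-off function supported in such a neighbourhood. We use $Y(\s^n,[h_s])=\Y_n$, then \eqref{PS} tested with $\eta^2u_j$, and then H\"older's inequality:
$$
\Y_n\|\eta u_j\|_{2^*}^2\leq E(\eta u_j)=Y\int_M\eta^2|u_j|^{2^*}+o(1)\leq Y\|\eta u_j\|_{2^*}^2+o(1).
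$$
So $\eta u_j\to0$ in $L^{2^*}$. Since $\overline{U_1}$ is compact, this contradicts the lower bound $\delta$.

Hence $u\neq0$. By \eqref{PS}, $Lu=Y|u|^{2^*-2}u$, and so $Q(u)=Y\|u\|_{2^*}^{2^*-2}\leq Y$. Thus $|u|$ is a minimizer on $M$. By conformal invariance it yields a minimizer in $W^{1,2}(X_\eps)$.

(b) Take $m=2$, $b=1/5$ and $\eps>0$. The form $df_\eps/f_\eps$ has four simple poles, where the angles are $2\pi a$, $2\pi a$, $2\pi m$ and $2\pi m$. It therefore has two zeros, counted with multiplicity. By the Gauss--Bonnet formula the area of $S_\eps$ is $A=4\pi(a+m)$, which does not depend on $\eps$.

Near a point of angle $2\pi s$ we can write
$$\tfrac14k_\eps=d\rho^2+s^2\sin^2\!\rho\,\cos^2\!\rho\,d\theta^2,\qquad\theta\in\R/2\pi\mathbb Z .$$
Give $S_\eps$ the smooth structure in which $(\rho,\theta)$ are ordinary polar coordinates. The area form $dA$ of $k_\eps$ is then smooth. The Hopf bundle $\varpi:\s^3\to S_\eps$ has Euler number $\pm1$. So, for a suitable orientation, it carries a connection form $\zeta$ with period $A/2$ along the fibres and with $d\zeta=\frac12\varpi^*dA$. Set
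$$
g=\tfrac14\varpi^*k_\eps+\zeta^2 .
$$
In a suitable local trivialization $\zeta=dt+s\sin^2\!\rho\,d\theta$, and then
$$
g=d\rho^2+\cos^2\!\rho\,dt^2+s^2\sin^2\!\rho\,\big(d\theta+s^{-1}dt\big)^2 .
$$
This is locally the metric of $\s^3_s$, and here $s=1$ or $s\geq2$. In particular, the local Yamabe constant of $g$ is $\Y_3$.

For $\chi\in C_c^\infty(\C^*)$, the quotient $Q_g(\chi\circ\varpi)$ depends only on $\chi$, on the fibre length $A/2$, and on the restriction of $k_\eps$ to the support of $\chi$. First let $\eps\to0$. Then let $\chi\to1$ in $W^{1,2}(S_0)$, with $0\leq\chi\leq1$. The quotient tends to
$$
6\Big(\frac A2\cdot\pi b\Big)^{2/3}=\big(b(a+m)\big)^{2/3}\,\Y_3=\Big(\frac{21}{25}\Big)^{2/3}\Y_3 .
$$
So for small $\eps$ the Yamabe constant of $g$ is strictly less than its local Yamabe constant. The existence theorem of \cite{ACM14}, recalled in the introduction, provides a minimizer.
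\end{proof}

\section{Sobolev inequalities in singular flat spaces}

For flat metrics, the Main Theorem concerns the sharp Sobolev inequality and its extremal functions.

\begin{prop}\label{prop:flat}
Let $(\Omega,g)$ be a connected flat manifold of dimension $n\geq3$ whose metric completion $X$ is $\CAT(0)$. Then
$$
\frac{\Y_n}{\alpha_n}\Big(\int_\Omega|u|^{2^*}d\mu_g\Big)^{\frac{n-2}n}\leq\int_\Omega|du|^2\,d\mu_g
$$
for all $u$ in the completion of $C_c^\infty(\Omega)$ for the norm $\|du\|_2$. The constant is optimal. If equality holds for some $u\neq0$, then $X$ is isometric to $\R^n$.
\end{prop}

\begin{proof}
The inequality and its optimality follow from Lemma \ref{lem:ex}(c) and the Main Theorem. If equality is attained, we may regard $g$ as a flat conformal metric on $\s^n\setminus K$, where $K$ has zero capacity. As in the proof of (ii), Liouville's theorem gives $g=\ip P{(1,\cdot)}^{-2}g_\s$ for a constant vector $P$, which is now null. So a stereographic projection is an isometry from $\Omega$ onto the complement in $\R^n$ of a closed set of zero $(n-1)$-dimensional measure. The completion of this complement is $\R^n$.
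\end{proof}

For oriented Euclidean cone-manifolds, the inequality can also be deduced by symmetrization from the filling theorem of \cite{OA26}, which does not treat the case of equality. Proposition \ref{prop:flat} applies to $\R^{n-2}\times C(\s^1_a)$ for every $a>1$, and to all products of Euclidean spaces with one or more cones $C(\s^1_{a_j})$, $a_j>1$. None of these spaces has an extremal function.

\begin{thebibliography}{FMM25}

\bibitem[ACM14]{ACM14} K.~Akutagawa, G.~Carron and R.~Mazzeo, \emph{The Yamabe problem on stratified spaces}, Geom. Funct. Anal. \textbf{24} (2014), 1039--1079.

\bibitem[AM19]{AM19} K.~Akutagawa and I.~Mondello, \emph{Non-existence of Yamabe minimizers on singular spheres}, arXiv:1909.09367.

\bibitem[AB04]{AB04} S.~Alexander and R.~Bishop, \emph{Curvature bounds for warped products of metric spaces}, Geom. Funct. Anal. \textbf{14} (2004), 1143--1181.

\bibitem[Au76]{Au76} T.~Aubin, \emph{\'Equations diff\'erentielles non lin\'eaires et probl\`eme de Yamabe concernant la courbure scalaire}, J. Math. Pures Appl. \textbf{55} (1976), 269--296.

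\bibitem[BaL96]{BaL96} D.~Bakry and M.~Ledoux, \emph{Sobolev inequalities and Myers's diameter theorem for an abstract Markov generator}, Duke Math. J. \textbf{85} (1996), 253--270.

\bibitem[BCG95]{BCG95} G.~Besson, G.~Courtois and S.~Gallot, \emph{Entropies et rigidit\'es des espaces localement sym\'etriques de courbure strictement n\'egative}, Geom. Funct. Anal. \textbf{5} (1995), 731--799.

\bibitem[Bi17]{Bi17} K.~Biswas, \emph{Circumcenter extension of Moebius maps to $\CAT(-1)$ spaces}, arXiv:1709.09110.

\bibitem[Bo95]{Bo95} M.~Bourdon, \emph{Structure conforme au bord et flot g\'eod\'esique d'un $\CAT(-1)$-espace}, Enseign. Math. \textbf{41} (1995), 63--102.

\bibitem[BrL83]{BrL83} H.~Brezis and E.~Lieb, \emph{A relation between pointwise convergence of functions and convergence of functionals}, Proc. Amer. Math. Soc. \textbf{88} (1983), 486--490.

\bibitem[BH99]{BH99} M.~Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Grundlehren Math. Wiss. 319, Springer, 1999.

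\bibitem[FM24]{FM24} M.~Freguglia and A.~Malchiodi, \emph{Yamabe metrics on conical manifolds}, arXiv:2402.05927.

\bibitem[FMM25]{FMM25} M.~Freguglia, A.~Malchiodi and F.~Malizia, \emph{Min-max theory and Yamabe metrics on conical four-manifolds}, arXiv:2508.02667.

\bibitem[LP87]{LP87} J.~Lee and T.~Parker, \emph{The Yamabe problem}, Bull. Amer. Math. Soc. \textbf{17} (1987), 37--91.

\bibitem[M17]{M17} I.~Mondello, \emph{The local Yamabe constant of Einstein stratified spaces}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{34} (2017), 249--275.

\bibitem[OA26]{OA26} OpenAI, \emph{Sharp integral fillings in $\CAT(0)$ spaces}, preprint, September 2026, \url{https://github.com/openai/math}.

\bibitem[SY88]{SY88} R.~Schoen and S.-T.~Yau, \emph{Conformally flat manifolds, Kleinian groups and scalar curvature}, Invent. Math. \textbf{92} (1988), 47--71.

\bibitem[V10]{V10} J.~Viaclovsky, \emph{Monopole metrics and the orbifold Yamabe problem}, Ann. Inst. Fourier \textbf{60} (2010), 2503--2543.

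\end{thebibliography}

\end{document}
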